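# A short proof of the Jiang–Li limit theorem for the Srivastava–Du mean test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Li found the null limit of the Srivastava–Du statistic for Gaussian data with an arbitrary correlation matrix $R$. The limit is the sum of a normal variable and an independent chi-squared series. Most of their long proof concerns the estimation of $\operatorname{tr}R^2$. We give a short, self-contained proof of the one-sample theorem, the two-sample theorem and the estimation theorem, by applying one variance inequality for even functions twice. The proof also removes their polynomial growth condition. For the estimator and for their modified one-sample statistic, it removes every restriction relating the dimension to the sample size.

## 1. Background and results

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\Rightarrow$ denotes convergence in distribution.

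Let $\Sigma$ be a $p\times p$ covariance matrix with positive diagonal, possibly singular. Let $R=(r_{ij})$ be its correlation matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p\ge0$. Put
$$s^2=\operatorname{tr}R^2=\sum_{i,j}r_{ij}^2=\sum_i\lambda_i^2,\qquad\text{so that}\quad p\le s^2\le p^2 .$$
We treat two testing problems together.

* **One sample.** There are $n$ independent observations from $N_p(\mu,\Sigma)$, and the null hypothesis is $\mu=0$. Put $m=n-1$ and $z=\sqrt n\,\bar X$.
* **Two samples.** There are independent samples of sizes $n_1,n_2$ from $N_p(\mu_1,\Sigma)$ and $N_p(\mu_2,\Sigma)$, and the null hypothesis is $\mu_1=\mu_2$. Put $n=n_1+n_2$, $m=n-2$ and $z=\sqrt{n_1n_2/n}\,(\bar X_1-\bar X_2)$.

As in [JL], let $\hat S$ be the (pooled) sample covariance matrix with divisor $n$. Let $\hat D$ be its diagonal part, $\hat R=\hat D^{-1/2}\hat S\hat D^{-1/2}$, and $H=z^{T}\hat D^{-1}z$. Assume $m\ge5$. The statistics are
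$$
\frac{H-\frac{mp}{m-2}}{\sqrt{2\big[\operatorname{tr}\hat R^2-\frac{p^2}{m}\big]}}
\qquad\text{and}\qquad
\frac{\frac{n}{m+1}H-\frac{(m+1)p}{m-2}}{\sqrt{2\big|\operatorname{tr}\hat R^2-\frac{p(p-1)}{m}\big|}} .
$$
In [JL] they are called $T_{SD}$ and $T_{p,1}$ for one sample, and $T'_{SD}$ and $T_{p,2}$ for two samples. They may be defined arbitrarily where a denominator vanishes.

Limits are taken as $p\to\infty$, with $\Sigma$ and the sample sizes depending on $p$.

### Previous results

Srivastava and Du [SD] (see also [S]) obtained a standard normal limit when $\operatorname{tr}(R^k)/p$ has a finite positive limit for $k\le4$, under a growth condition relating $n$ and $p$. Chi-squared-type limits for strongly correlated data were studied by Zhang, Zhu and Zhang [ZZZ].

Jiang and Li [JL] treated arbitrary $R$ under the following conditions:

* **(a)** $\lambda_i/s\to\rho_i$ for every $i\ge1$;
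* **(b)** $p/(ns)\to0$, and $p=o(n^{\gamma})$ for some $\gamma>0$.

Their main result (Theorem 1, and Theorem 2 for two samples) says that under the null hypothesis these statistics converge in distribution to
$$
L=b\,\xi_0+\frac1{\sqrt2}\sum_{i\ge1}\rho_i(\xi_i^2-1),\qquad b=\Big(1-\sum_{i\ge1}\rho_i^2\Big)^{1/2},
$$
where $\xi_0,\xi_1,\dots$ are independent $N(0,1)$ variables. The hard step is their Theorem 3: under (b),
$$
\frac{\operatorname{tr}\hat R^2-p(p-1)/m}{\operatorname{tr}R^2}\to1\quad\text{in probability.}\tag{1}
$$

They compute the mean of $\operatorname{tr}\hat R^2$ with hypergeometric functions. They bound its variance through an expansion of $\operatorname{Cov}(\hat r_{ij}^2,\hat r_{kl}^2)$, their Theorem 4, which rests on Taylor expansions, Wick's formula and combinatorial case analysis. The argument takes more than thirty lemmas, and in their Section 5 they raise the problem of shortening it. I know of no other proof in this generality.

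### What is new

We give a short proof of the following stronger statements.

**Theorem A.** *Assume the null hypothesis, condition (a), and $n\to\infty$. Then:*

1. *$T_{p,1}\Rightarrow L$, whatever the relative sizes of $n$ and $p$.*
2. *Each of $T_{SD}$, $T'_{SD}$, $T_{p,2}$ converges in distribution to $L$ if and only if $p/(ns)\to0$.*

**Theorem B.** *For every $m\ge5$, every $p$ and $\Sigma$, and all values of the means, the quantity $\hat s^2=\operatorname{tr}\hat R^2-p^2/m$ is nonnegative, and its square root $\hat s$ satisfies*
$$E\,(\hat s/s-1)^2\le 289/m .$$
*In particular, (1) holds whenever $n\to\infty$.*

Condition (b) forces $n\to\infty$, so these results contain Theorems 1, 2 and 3 of [JL]. After their Proposition 1, Jiang and Li describe $p/(ns)\to0$ as essentially required to handle the denominator of $T_{p,1}$ for arbitrary $R$. Theorem B shows that it can be dropped.

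The idea is to write the errors caused by studentization as sums, over the $p$ coordinates, of a small even function of each coordinate's data. For the denominator this is possible because $\hat s$ is the norm of a sum of $p$ matrices of size $m\times m$. Only pairs of coordinates then matter, and no expansion of $\operatorname{Cov}(\hat r_{ij}^2,\hat r_{kl}^2)$ is needed.

We use no result of [JL]. Apart from elementary probability, we need only the Hermite basis of Gaussian $L^2$ and Lyapunov's central limit theorem.

**Credit for the tools.** The lemma in Section 2 is the classical Hermite-rank bound. It comes from Mehler's formula; see Gebelein [G] and Arcones [A, Lemma 1]. Related uses of Hermite expansions in high-dimensional statistics appear in [DR] and [LR, Lemma C.1]. Comparing a sample correlation matrix with a sample covariance matrix is a familiar device when $p=O(n)$ [J, H]. The head-and-tail argument in Section 5 is standard, and limits of the form $L$ also arise for unstudentized statistics [WX].

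## 2. A variance inequality

**Lemma.** *Let $g_1,\dots,g_p\in\mathbb R^d$ be the columns of a $d\times p$ matrix with independent $N_p(0,R)$ rows. Let $f$ be a real- or matrix-valued function on $\mathbb R^d$ with $f(-x)=f(x)$ and $E\|f(g_1)\|^2<\infty$. Then*
$$E\Big\|\sum_{i=1}^p\big(f(g_i)-Ef(g_i)\big)\Big\|^2\le s^2\,E\|f(g_1)\|^2 .$$

*Proof.* By summing over matrix entries, it suffices to treat real $f$. The normalized Hermite polynomials $h_\nu$, $\nu\in\mathbb N_0^d$, are defined by
$$e^{t\cdot x-\|t\|^2/2}=\sum_\nu \frac{t^\nu}{\sqrt{\nu!}}\,h_\nu(x).$$
They form an orthonormal basis of $L^2(N_d(0,I))$, with $h_0=1$ and $h_\nu(-x)=(-1)^{|\nu|}h_\nu(x)$, where $|\nu|=\nu_1+\dots+\nu_d$.

The columns are jointly Gaussian with $Eg_ig_j^T=r_{ij}I_d$, so
$$E\big[e^{t\cdot g_i-\|t\|^2/2}\,e^{t'\cdot g_j-\|t'\|^2/2}\big]=e^{r_{ij}\,t\cdot t'} .$$
Comparing Taylor coefficients gives $E\,h_\nu(g_i)h_{\nu'}(g_j)=r_{ij}^{|\nu|}\mathbf 1_{\nu=\nu'}$.

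Write $f=\sum_\nu c_\nu h_\nu$ in $L^2$. Since $f$ is even, $c_\nu=0$ when $|\nu|=1$. Hence
$$\operatorname{Cov}\big(f(g_i),f(g_j)\big)=\sum_{|\nu|\ge2}c_\nu^2\,r_{ij}^{|\nu|}\le r_{ij}^2\,Ef(g_1)^2 .$$
Summing over $i$ and $j$ proves the lemma. ∎

## 3. The usual Gaussian reduction

Rescaling the coordinates by positive constants changes neither $H$ nor $\hat R$, so we may take $\Sigma=R$.

Multiply the $n\times p$ data matrix on the left by an orthogonal matrix. Choose its first row to be the unit vector of coefficients defining $z$. Choose its last $m$ rows orthogonal to the indicator vector of each sample. This gives
$$n\hat S=\sum_{j=1}^mY_jY_j^T,$$
where $Y_1,\dots,Y_m$ are independent $N_p(0,R)$ vectors, independent of $z$. Under the null hypothesis, $z$ is also $N_p(0,R)$.

Let $V$ be the $m\times p$ matrix with rows $Y_j^T$. Let $v_1,\dots,v_p$ be its columns, and put $u_i=v_i/\|v_i\|$. Each $v_i$ is $N_m(0,I)$. Since $n\hat S=V^TV$,
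$$
\hat r_{ij}=u_i\cdot u_j,\qquad H=\frac nm\,Q,\quad\text{where } Q=\sum_{i=1}^p\frac{m z_i^2}{\|v_i\|^2}.\tag{2}
$$

## 4. Proof of Theorem B

Define the $m\times m$ matrices
$$A=\sum_{i=1}^pu_iu_i^T-\frac pmI,\qquad B=\frac1m\sum_{i=1}^pv_iv_i^T-\frac pmI .$$
By (2),
$$\|A\|^2=\sum_{i,j}(u_i\cdot u_j)^2-\frac{2p^2}m+\frac{p^2}m=\hat s^2 .$$
This proves that $\hat s^2\ge0$.

**Step 1: $A$ is close to $B$.** We have $A-B=\sum_if(v_i)$ for the even function
$$f(x)=\frac{xx^T}{\|x\|^2}-\frac{xx^T}m .$$
Since $u_i$ is uniform on the sphere, $Ef(v_i)=I/m-I/m=0$. Also $\|f(x)\|^2=(1-\|x\|^2/m)^2$, so $E\|f(v_1)\|^2=2/m$. The lemma gives
$$E\|A-B\|^2\le 2s^2/m.\tag{3}$$

**Step 2: $\|B\|$ is close to $s$.** The entries of $mB=VV^T-pI$ are $W_{jk}=Y_j\cdot Y_k-p\mathbf 1_{j=k}$. In an orthonormal eigenbasis of $R$,
$$W_{jk}=\sum_{l=1}^p\lambda_l\zeta_l,\qquad \zeta_l=\xi_{jl}\xi_{kl}-\mathbf 1_{j=k},$$
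where the $\xi_{jl}$ are independent $N(0,1)$ variables. For fixed $j,k$, the $\zeta_l$ are independent and centered. The pair $(E\zeta_l^2,E\zeta_l^4)$ equals $(1,9)$ if $j\ne k$ and $(2,60)$ if $j=k$. Therefore
$$EW_{jk}^2=(1+\mathbf 1_{j=k})s^2,\qquad EW_{jk}^4=E\zeta_1^4\sum_l\lambda_l^4+3(E\zeta_1^2)^2\sum_{l\ne l'}\lambda_l^2\lambda_{l'}^2\le60s^4 .$$
In particular, $\|B\|^2=m^{-2}\sum_{j,k}W_{jk}^2$ has mean $(1+1/m)s^2$.

The entries $W_{jk}$ and $W_{j'k'}$ are independent unless $\{j,k\}$ meets $\{j',k'\}$. This happens for at most $4m^3$ quadruples, and for each of them $\operatorname{Cov}(W_{jk}^2,W_{j'k'}^2)\le60s^4$ by Cauchy–Schwarz. So $\operatorname{Var}(\|B\|^2)\le240s^4/m$. Since $|x-1|\le|x^2-1|$ for $x\ge0$,
$$E\Big(\frac{\|B\|}s-1\Big)^2\le E\Big(\frac{\|B\|^2}{s^2}-1\Big)^2\le\frac{240}m+\frac1{m^2}\le\frac{241}m.\tag{4}$$

**Conclusion.** We have $|\hat s-s|\le\|A-B\|+\big|\|B\|-s\big|$. By (3), (4) and Minkowski's inequality,
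$$E(\hat s/s-1)^2\le(\sqrt2+\sqrt{241})^2/m\le289/m .$$
The numerator in (1) equals $\hat s^2+p/m$, and $p/m\le s^2/m$. Hence (1) holds whenever $m\to\infty$. ∎

## 5. Proof of Theorem A

Put
$$L_R=\frac{\|z\|^2-p}{\sqrt2\,s}.$$

**Step 1: the numerator.** Apply the lemma to the columns $g_i=(z_i,v_i)\in\mathbb R^{1+m}$ and the even function
$$f(y,x)=y^2\Big(\frac m{\|x\|^2}-1\Big).$$
Then $\sum_if(g_i)=Q-\|z\|^2$. Recall that $z_i$ is independent of $v_i$, and that
$$Ez_i^4=3,\qquad E\|v_i\|^{-2}=\frac1{m-2},\qquad E\|v_i\|^{-4}=\frac1{(m-2)(m-4)} .$$
Thus $EQ=mp/(m-2)$, and the lemma gives
$$
E\Big(\frac{Q-EQ}{\sqrt2\,s}-L_R\Big)^2\le\frac32\,E\Big(\frac m{\|v_1\|^2}-1\Big)^2=\frac{3(m+4)}{(m-2)(m-4)}\to0.\tag{5}
$$

**Step 2: $L_R\Rightarrow L$.** Let $a_i=\lambda_i/s$ for $i\le p$ and $a_i=0$ for $i>p$, so that $\sum_i a_i^2=1$. Let $\eta_i=(\xi_i^2-1)/\sqrt2$. Diagonalizing $R$ shows that $L_R$ has the law of $\sum_ia_i\eta_i$. Fatou's lemma gives $\sum_i\rho_i^2\le1$, so $L$ is well defined.

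By (a), we can choose $k=k_p\to\infty$ so slowly that $\sum_{i\le k}(a_i-\rho_i)^2\to0$. The head $\sum_{i\le k}a_i\eta_i$ then converges in $L^2$ to $\sum_{i\ge1}\rho_i\eta_i$.

The tail $\sum_{i>k}a_i\eta_i$ is independent of the head, so its variance tends to $1-\sum_i\rho_i^2=b^2$. Since the $a_i$ are nonincreasing,
$$\sum_{i>k}a_i^3\le a_k\le k^{-1/2}\to0 .$$
Hence the tail converges in distribution to $N(0,b^2)$, by Lyapunov's theorem if $b>0$ and by Chebyshev's inequality if $b=0$. Adding the independent head gives $L_R\Rightarrow L$.

**Step 3: the four statistics.** By (2) and $EQ=mp/(m-2)$, each statistic has the form
$$
T=\frac{\frac\alpha m\,(Q-EQ)+\frac{\kappa p}{m-2}}{\sqrt{2(\hat s^2+\varepsilon p/m)}},
$$
with the following constants.

| $T$ | $\alpha$ | $\kappa$ | $\varepsilon$ |
|---|---|---|---|
| $T_{p,1}$ | $m+1$ | $0$ | $1$ |
| $T_{SD}$ | $m+1$ | $1$ | $0$ |
| $T'_{SD}$ | $m+2$ | $2$ | $0$ |
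| $T_{p,2}$ | $(m+2)^2/(m+1)$ | $2+1/(m+1)$ | $1$ |

In every case $\alpha/m\to1$. By Theorem B and $p\le s^2$, the denominator is $\sqrt2\,s\,(1+o_P(1))$. Using (5) and $EL_R^2=1$, we obtain
$$
T=(1+o_P(1))\Big(L_R+\frac{\kappa p}{\sqrt2\,(m-2)s}+o_P(1)\Big).\tag{6}
$$
If $\kappa=0$ or $p/(ns)\to0$, then Step 2 and Slutsky's lemma give $T\Rightarrow L$. This proves part 1 and the sufficiency in part 2.

For the necessity, suppose that $p/(ns)\to c\in(0,\infty]$ along a subsequence. Along it, (6) gives
$$T_{SD}\Rightarrow L+c/\sqrt2,\qquad T'_{SD}\Rightarrow L+\sqrt2\,c,\qquad T_{p,2}\Rightarrow L+\sqrt2\,c,$$
where $c=\infty$ means divergence to $+\infty$ in probability. None of these limits has the law of $L$. ∎

**Remark.** By (6), the condition $p/(ns)\to0$ serves only to remove a centering error. If $\hat S$ is defined with divisor $m$ instead of $n$, then $T_{SD}$ and $T'_{SD}$ have $\alpha=m$ and $\kappa=0$. If the factor $n/(m+1)$ in $T_{p,2}$ is replaced by its reciprocal, then $\alpha=m+1$ and $\kappa=0$. These exactly centered versions converge to $L$ under (a) and $n\to\infty$ alone.
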